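\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Dperf}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}_0}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
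\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Forg}{Forg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The semiregularity theorem for objects with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a semiregularity theorem in which injectivity of the semiregularity map is replaced by a condition on how the symmetries of the object act on the kernel. The symmetries may form an infinite group, and need only be defined on the special fiber. For equivariantly semiregular objects, this extends a theorem of Perry from abelian varieties to all families whose special fiber is not ruled, and removes the hypotheses on the invariant category from its noncommutative version. When ruled fibers are allowed, we show that the deformation statement is false and that the algebraicity statement is equivalent to the variational Hodge conjecture.
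\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E_0$ be a perfect complex on a fiber $X_0$ of a smooth proper family of complex varieties $X\to S$. As long as $\ch(E_0)$ stays of Hodge type, the obstructions to deforming $E_0$ along $S$ lie in the kernel
\[
K(E_0)=\ker\bigl(\sigma_{E_0}\colon \Ext^2(E_0,E_0)\to \HH_{-2}(X_0)\bigr)
\]
of the semiregularity map. When $K(E_0)=0$, this yields the semiregularity theorem \cite{bloch,BF,pridham}. Such objects are hard to find, and Markman's proof of the Hodge conjecture for abelian fourfolds \cite{markman} uses one for which only the invariants of $K(E_0)$ under a finite group are required to vanish. Perry \cite[Theorem~1.2]{perry} made this into a general theorem for families of abelian varieties and finite subgroups of $X_0\times X_0^\vee$.

In this paper we study the same problem for arbitrary families and arbitrary groups. A \emph{symmetry} of $E_0$ is a pair $(\Phi,\phi)$, taken up to isomorphism, where $\Phi$ is an autoequivalence of the ambient category and $\phi\colon\Phi(E_0)\to E_0$ is an isomorphism. Symmetries form a group, which acts on $K(E_0)$. For a group $G$ of isomorphism classes of autoequivalences, let $G(E_0)$ be the group of symmetries with $\Phi\in G$. We say that $E_0$ is \emph{semiregular modulo $G$} if the trivial representation of $G(E_0)$ is not a composition factor of $K(E_0)$. This does not require $G$ to fix $E_0$, and it becomes weaker as $G$ grows. It holds as soon as $\sigma_{E_0}$ is injective on the invariants of some finite subgroup of $G(E_0)$.

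\begin{theorem}\label{theorem-varieties}
Let $f\colon X\to S$ be a smooth proper family of complex varieties, let $0\in S(\bC)$, and let $E_0\in\Dperf(X_0)$ be any object. Let $B_0\in\rH^2(X_0,\bQ(1))$ be a class such that $w_0=\exp(B_0)\cdot\ch(E_0)$ remains Hodge along $S$. Suppose that $E_0$ is semiregular modulo $G$, in one of the following situations.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{case-general} $G=H\ltimes\Pic(X_0)$ for an abelian variety $H\subset\Aut^0(X_0)$. If $X_0$ is not ruled, one may take $G=\Aut^0(X_0)\ltimes\Pic(X_0)$.
\item\label{case-CY} $\omega_{X_0}\cong\cO_{X_0}$, the class $B_0$ is algebraic, and $G$ is the group of all autoequivalences $\Phi$ for which $\exp(B_0)\circ\Phi^{\rH}\circ\exp(-B_0)$ commutes with the monodromy on $\rH^*(X_0,\bQ)$.
\end{enumerate}
Then:
\begin{enumerate}
\item\label{conclusion-deform} There are an \'etale neighborhood $(U,u)\to(S,0)$, a class $\alpha\in\Br(X_U)$ with $\alpha_u=0$, and an object $E\in\Dperf(X_U,\alpha)$ with $E_u\simeq E_0$.
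\item\label{conclusion-algebraic} The parallel transport of $w_0$ to every fiber of $f$ is algebraic.
\end{enumerate}
\end{theorem}

Here $\Phi^{\rH}$ is the action of $\Phi$ on cohomology. Case~\ref{case-general} contains Theorems~1.1 and~1.2 of \cite{perry} (see Lemma~\ref{lemma-comparison}), without their hypotheses that $\Ext^{<0}(E_0,E_0)=0$ and that $B_0$ is algebraic. Case~\ref{case-CY} allows further symmetries even on abelian varieties, such as $[-1]$ and Fourier--Mukai transforms compatible with the monodromy.

Both cases come from a criterion which applies to noncommutative varieties as well. Its first condition involves only the special fiber.

\begin{theorem}\label{theorem-categories}
Let $S$ be a complex variety and $\cC$ a smooth proper $S$-linear category of geometric origin. Let $v$ be a section of $\Ktop(\cC/S)$ or of $\Ktop(\cC/S)\otimes\bQ$, let $0\in S(\bC)$, and let $E_0\in\cC_0$ be any object of class $v_0$. Let $\Gamma$ be a group of symmetries of $E_0$ satisfying one of the following conditions.
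\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cond-a} No composition factor of the representation $K(E_0)$ of $\Gamma$ is a composition factor of $\Sym^d\HH^2(\cC_0)$ for any $d\geq1$.
\item\label{cond-b} The representation $K(E_0)$ has no trivial composition factor, and for each $(\Phi,\phi)\in\Gamma$ the autoequivalence $\Phi$ extends over every infinitesimal neighborhood of $0$ in $S$.
\end{enumerate}
Then $E_0$ extends to an object of $\cC_U$ for an \'etale neighborhood $U$ of $0$, and for every $s\in S(\bC)$ the class $v_s$ is the class of an object of $\cC_s$.
\end{theorem}

It is natural to ask whether \cite[Theorem~1.2]{perry} holds for every smooth proper family and every finite subgroup of $\Aut^0(X_0)\times\Pic^0(X_0)$. Our last result answers this, and accounts for the restrictions in Theorem~\ref{theorem-varieties}. Perry's notions of $G$-semiregularity and weak $G$-semiregularity are recalled in \S\ref{section-semiregularity}.

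\begin{theorem}\label{theorem-limits}
Consider smooth projective families $X\to S$ of complex varieties, and coherent sheaves $E_0$ on a fiber $X_0$ such that $\ch(E_0)$ remains Hodge along $S$.
\begin{enumerate}
\item\label{limits-VHC} The variational Hodge conjecture for all smooth projective families is equivalent to the following statement: if $E_0$ is $G$-semiregular for a subgroup $G\subset\Aut^0(X_0)$ of order $3$, then $\ch(E_0)$ remains algebraic along $S$.
\item\label{limits-examples} Conclusion~\eqref{conclusion-deform} of Theorem~\ref{theorem-varieties} can fail in each of the following cases:
\begin{itemize}
\item $X_0$ is a ruled surface, $G\subset\Aut^0(X_0)$ is finite, and $E_0$ is $G$-semiregular;
\item $X_0$ is an abelian surface, $G\subset\Aut(X_0)$ is finite, and $E_0$ is $G$-semiregular;
\item $X_0$ is a bielliptic surface, $G\subset\Pic^0(X_0)$ is finite, and $E_0$ is weakly $G$-semiregular.
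\end{itemize}
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
The method of \cite{perry} is to extend a finite group action over the base and apply the semiregularity theorem to the invariant category $\cC^G$. Accordingly, \cite[Theorem~6.3]{perry} assumes that $\cC^G$ is of geometric origin and that the equivariant class of $E_0$ extends to a section of $\Ktop(\cC^G/S)\otimes\bQ$. These limitations are discussed in \cite[Remark~6.4]{perry}, and overcoming them is the main work in the case of abelian varieties. For $G$-semiregular objects, Theorem~\ref{theorem-categories}\ref{cond-b} removes both. For objects which are only weakly $G$-semiregular, the bielliptic example shows that the second cannot be removed, and we do not address the first.

We never form an invariant category over the base. Instead, we lift symmetries one at a time to a truncated versal deformation, observe that all such lifts lie in a linear algebraic group compatible with the obstruction theory, and pass to a Levi subgroup. Reductive group actions on versal deformations are a classical tool, going back to Rim \cite{rim}; see also \cite{doan-fmp}. A nonreductive group need not act on a versal deformation \cite{doan}, which is why we do not try to lift the action of $\Gamma$ itself.

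As in \cite{perry}, the Hodge-theoretic input is Pridham's theorem \cite{pridham}. Our treatment of $B_0$ through a gerbe of roots follows \cite{pridham,markman,perry}. We use Lurie's deformation theory of categories \cite{lurie}, whose version for a category with an object appears in \cite{BKP}. The idea of deforming a Fourier--Mukai kernel by Hodge theory, used in case~\ref{case-CY}, is taken from \cite{HMS,AT}.

\subsection{Organization of the paper}
In \S\ref{section-semiregularity} we collect facts about symmetries and semiregularity maps. In \S\ref{section-abstract} we prove an existence result for deformation problems with symmetries, and in \S\ref{section-objects} we apply it to objects of categories. Theorems~\ref{theorem-varieties} and~\ref{theorem-categories} are proved in \S\ref{section-theorems}, and Theorem~\ref{theorem-limits} in \S\ref{section-limits}.

\subsection{Conventions}
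We work over $\bC$. Varieties are integral, and a variety is ruled if it is birational to a product with $\bP^1$. Linear categories are small, stable, and idempotent complete, and functors are derived. A category is of geometric origin over $S$ if it is an $S$-linear semiorthogonal component of $\Dperf(X)$ for a smooth proper $f\colon X\to S$. In that case $\Ktop(\cC/S)$ is the local system of \cite[\S5]{IHC}, and the Chern character identifies its rationalization with a summand of $\bigoplus_k\rR^{2k}f_*\bQ(k)$.

A class on $X_0$ \emph{remains Hodge} if it is the fiber of a global section of $\bigoplus_k\rR^{2k}f_*\bQ(k)$ all of whose fibers are Hodge classes. Over a connected base it is enough that one fiber be Hodge \cite[\S4.1]{hodgeII}. We write $\Br(X)=\rH^2_{\text{\'et}}(X,\mathbf{G}_m)_{\mathrm{tors}}$.

Let $\Art$ be the category of artinian local $\bC$-algebras with residue field $\bC$. A \emph{small extension} is a surjection $A'\to A$ in $\Art$ whose kernel, of any dimension, is annihilated by $\fm_{A'}$.

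\section{Symmetries and semiregularity}\label{section-semiregularity}

\subsection{Symmetries}
For an object $E_0$ of a $\bC$-linear category $\cC_0$, the semiregularity map $\sigma_{E_0}\colon\Ext^2(E_0,E_0)\to\HH_{-2}(\cC_0)$ is the trace map; see \cite[\S2.1]{perry}. A symmetry $(\Phi,\phi)$ acts on $\Ext^2(E_0,E_0)$ by $a\mapsto\phi\circ\Phi(a)\circ\phi^{-1}$, and on $\HH^2(\cC_0)$ by conjugation with $\Phi$. It preserves $K(E_0)=\ker\sigma_{E_0}$ because traces are functorial.

Suppose that a finite group $G$ acts on $\cC_0$. Following \cite{perry}, the object $E_0$ is \emph{$G$-semiregular} if it has a $G$-equivariant structure for which $K(E_0)^G=0$. It is \emph{weakly $G$-semiregular} if it underlies a semiregular object of $\cC_0^G$.

\begin{lemma}\label{lemma-comparison}
In this situation:
\begin{enumerate}
\item A $G$-semiregular object is semiregular modulo any group containing the image of $G$.
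\item If $\HH_{-2}(\cC_0,g)=0$ for all $g\neq1$, then weakly $G$-semiregular objects are $G$-semiregular.
\item This vanishing holds if $\cC_0=\Dperf(X_0)$ for an abelian variety $X_0$ and $G\subset X_0\times X_0^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equivariant structure gives a homomorphism from $G$ to the group of symmetries. As $G$ is finite and $K(E_0)^G=0$, no composition factor is trivial for $G$, hence none is for a larger group.

(2) Let $\Inf$ be the right adjoint of $\Forg\colon\cC_0^G\to\cC_0$. The map $\Forg_*$ on Hochschild homology is the composition
\[
\HH_{-2}(\cC_0^G)\to\HH_{-2}(\cC_0^G,\Inf\circ\Forg)\cong\HH_{-2}(\cC_0,\Forg\circ\Inf)\to\HH_{-2}(\cC_0)
\]
given by the unit, the cyclicity of the trace, and the counit \cite[\S3.1]{IHC}. The unit is split by averaging, and the counit is the projection of $\Forg\circ\Inf=\bigoplus_g g$ onto the summand $g=1$. Thus $\Forg_*$ is injective. If $\widetilde E_0$ lies over $E_0$, then the restriction of $\sigma_{E_0}$ to $\Ext^2(E_0,E_0)^G=\Ext^2(\widetilde E_0,\widetilde E_0)$ is $\Forg_*\circ\sigma_{\widetilde E_0}$, and the claim follows.

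(3) The groups $\HH_*(\cC_0,g)$ are the cohomology of the restriction of the kernel of $g=(a,L)$ to the diagonal. This restriction is zero if $a\neq0$. If $a=0$ and $L\not\cong\cO$, its cohomology sheaves are sums of copies of $L$, which is acyclic.
\end{proof}

\begin{example}
Let $X_0$ be an abelian variety of dimension at least $2$, let $x$ be a nontorsion point, and let $E_0=\cO_x\oplus\cO_{-x}$. Then $\Ext^2(E_0,E_0)$ is the sum of two copies of $\bigwedge^2T_0X_0$, and $K(E_0)$ is the antidiagonal. Symmetries coming from $X_0\times X_0^\vee$ act trivially on it, so \cite[Theorem~1.2]{perry} does not apply. But $[-1]$ acts by $-1$, so $E_0$ is semiregular modulo the group of Theorem~\ref{theorem-varieties}\ref{case-CY}.
\end{example}

The next two lemmas correspond to the two cases of Theorem~\ref{theorem-varieties}.

\begin{lemma}\label{lemma-unipotent}
Let $X_0$ be a smooth proper variety and $H\subset\Aut^0(X_0)$ an abelian variety. Then all composition factors of $\HH^2(X_0)$ as a representation of $H\ltimes\Pic(X_0)$ are trivial. If $X_0$ is not ruled, then $\Aut^0(X_0)$ is an abelian variety.
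\end{lemma}

\begin{proof}
The group acts on the local-to-global spectral sequence
\[
\rH^p(X_0,\textstyle\bigwedge^qT_{X_0})\Longrightarrow\Ext^{p+q}(\cO_\Delta,\cO_\Delta)=\HH^{p+q}(X_0).
\]
A line bundle $L$ acts by tensoring with $L^{-1}\boxtimes L$. Trivializing $L$ locally shows that this is the identity on the sheaves $\mathcal{E}xt^q(\cO_\Delta,\cO_\Delta)$. The group $H$ acts algebraically on $\rH^p(X_0,\bigwedge^qT_{X_0})$, and hence trivially, being proper and connected. This proves the first claim. A variety with a faithful action of a nontrivial connected linear algebraic group is ruled \cite{matsumura}, so the second follows from Chevalley's structure theorem.
\end{proof}

\begin{lemma}\label{lemma-kernel}
If $X_0$ is a smooth proper variety with $\omega_{X_0}\cong\cO_{X_0}$, then the kernel $\cP\in\Dperf(X_0\times X_0)$ of any autoequivalence $\Phi$ is semiregular.
\end{lemma}

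\begin{proof}
The equivalence $\id\boxtimes\Phi$ takes $\cO_\Delta$ to $\cP$, so we may assume $\cP=\cO_\Delta$. A class $\xi\in\Ext^2(\cO_\Delta,\cO_\Delta)=\HH^2(X_0)$ is the value on $\cO_\Delta$ of the natural transformation $\xi\boxtimes1$. By naturality of the trace,
\[
\sigma_{\cO_\Delta}(\xi)=(\xi\otimes1)\cap\ch(\cO_\Delta)\in\HH_*(X_0)\otimes\HH_*(X_0).
\]
The tensor $\ch(\cO_\Delta)$ is nondegenerate \cite{shklyarov}, so this vanishes only if $\xi$ annihilates $\HH_*(X_0)$. A trivialization of $\omega_{X_0}$ makes $\HH_*(X_0)$ a free $\HH^*(X_0)$-module of rank one, so then $\xi=0$.
\end{proof}

\subsection{Obstructions}
If $\cX_0\to X_0$ is a $\mu_n$-gerbe, pullback identifies the rational and Hodge cohomology of $\cX_0$ with those of $X_0$. For $E_0\in\Dperf(\cX_0)$, the Buchweitz--Flenner maps $\sigma_q\colon\Ext^2(E_0,E_0)\to\rH^{q+2}(X_0,\Omega^q)$ are given, up to a scalar, by composing with the $q$th power of the Atiyah class and taking the trace. The following consequence of Pridham's work is also the basis of \cite[Theorem~4.1]{perry}.

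\begin{proposition}\label{proposition-pridham}
Let $S$ be a reduced scheme of finite type, $X\to S$ a smooth proper morphism, and $\cX\to X$ a $\mu_n$-gerbe, where $n\geq1$. Let $E_0\in\Dperf(\cX_0)$ be an object whose Chern character remains Hodge along $S$. Let $A'\to A$ be a small extension with kernel $I$, let $\cO_{S,0}\to A'$ be a local $\bC$-algebra map, and let $E$ be a deformation of $E_0$ over $A$. Then the obstruction $\ob(E)\in\Ext^2(E_0,E_0)\otimes I$ to lifting $E$ to $A'$ is annihilated by every $\sigma_q\otimes1$.
\end{proposition}

\begin{proof}
The first theorem in the introduction of \cite{pridham} applies to any perfect complex on a smooth Artin stack. It says that the horizontal lift of $\ch_p(E)$ lies in $F^p\rH^{2p}(\Omega^\bullet_{\cX_{A'}/A'})$ if and only if $(\sigma_{p-1}\otimes1)\ob(E)$ is killed by
\[
\rH^{p+1}(X_0,\Omega^{p-1})\otimes I\to\rH^{2p}(X_{A'},\Omega^{<p}_{X_{A'}/A'}).
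\]
This map is injective, since the Hodge cohomology of $X_{A'}/A'$ is free and compatible with base change and the Hodge--de Rham spectral sequence degenerates \cite[Th\'eor\`eme~5.5]{deligne}. The flat section extending $\ch_p(E_0)$ lies in $F^p$ at every point of the reduced scheme $S$. So it is a section of $F^p$, and remains one after pullback to $A'$.
\end{proof}

\begin{remark}\label{remark-kernel}
We use this in two situations, in both of which $\bigcap_q\ker\sigma_q=K(E_0)$.

In the first, $n=1$ and $E_0$ lies in a semiorthogonal component $\cC_0\subset\Dperf(X_0)$. Then $\HH_{-2}(\cC_0)\to\HH_{-2}(X_0)$ is injective, and the HKR isomorphism identifies the trace map with $(\sigma_q)_q$; see \cite{pridham} and \cite[\S2.2]{perry}.

In the second, the object on the gerbe is $E_0\otimes\cL$, where $E_0\in\Dperf(X_0)$ and $\cL$ is a line bundle on $\cX_0$. By additivity of Atiyah classes, tensoring with $\cL$ multiplies $\sum_q\sigma_q$ by the invertible class $\ch(\cL)$, and so does not change the kernel.
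\end{remark}

\section{Deformation problems with symmetries}\label{section-abstract}

Fix $P\in\Art$, with tangent space $W=(\fm_P/\fm_P^2)^\vee$. Let $\Art_P$ be the category of pairs $(A,u)$, where $u\colon P\to A$ is a morphism in $\Art$.

\begin{definition}
A \emph{deformation problem over $P$} consists of a functor $M\colon\Art_P\to\mathrm{Set}$ which has a hull in the sense of \cite{schlessinger}, a finite-dimensional vector space $\Ob$, and an element $\ob(x)\in\Ob\otimes I$ for each small extension $A'\to A$ in $\Art_P$ with kernel $I$ and each $x\in M(A)$. We require $\ob(x)$ to be functorial for morphisms of small extensions, and to vanish exactly when $x$ lifts to $M(A')$.

A pair $(h,g)\in\Aut(P)\times\GL(\Ob)$ is a \emph{symmetry of $M$} if there are natural bijections $\mu\colon M(A,u)\to M(A,uh^{-1})$ with $\ob(\mu x)=(g\otimes1)\ob(x)$ for all small extensions and all $x$.
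\end{definition}

\begin{proposition}\label{proposition-abstract}
Let $M$ be a deformation problem over $P$. Let $\Gamma$ be a group acting linearly on $W$ and $\Ob$, such that the action of each element is induced by some symmetry of $M$. Let $K\subset\Ob$ be a subrepresentation with no composition factor in common with $\Sym^dW$ for any $d\geq1$.

Let $(\Lambda,\lambda)\in\Art_P$. Assume that for every proper ideal $I\subset\Lambda$ and every $x\in M(\Lambda/I)$, the obstruction to lifting $x$ to $\Lambda/\fm_\Lambda I$ lies in $K\otimes I/\fm_\Lambda I$. Then $M(\Lambda)\neq\varnothing$.
\end{proposition}

\begin{proof}
Choose $N\geq1$ with $\fm_P^{N+1}=0$. Let $R$ be the quotient of a hull of $M$ by the $(N+1)$st power of its maximal ideal, with structure map $\iota\colon P\to R$ and tautological element $\xi\in M(R)$. The pair $(R,\xi)$ retains the lifting property of the hull for rings $A$ with $\fm_A^{N+1}=0$.

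\smallskip
\emph{Step 1: an algebraic group.}
Consider triples $(e,u,r)$, where $e\colon A'\to A$ is a small extension with kernel $I$, and $u\colon P\to A'$ and $r\colon R\to A$ are morphisms with $r\iota=eu$. Write $\ob(e,u,r)\in\Ob\otimes I$ for the obstruction to lifting $r_*\xi$ to $(A',u)$.

For fixed $e$, this is a polynomial function of the linear maps $u$ and $r$. Indeed, write $R=Q/\fa$ with $Q=P[[x_1,\dots,x_m]]$, and let $o_R\in\Ob\otimes\fa/\fm_Q\fa$ be the obstruction to lifting $\xi$ to $Q/\fm_Q\fa$. Fix a linear section $j$ of $\fm_{A'}\to\fm_A$, and extend $u$ to $\tilde u\colon Q\to A'$ by $x_i\mapsto j(r(x_i))$. Then $\tilde u$ induces a morphism of small extensions from $Q/\fm_Q\fa\to R$ to $e$. Hence $\ob(e,u,r)=(1\otimes\tilde u)(o_R)$, which is polynomial in $u$ and $r$.

Let $\Sigma\subset\Aut(P)\times\Aut(R)\times\GL(\Ob)$ consist of the triples $(h,\tilde h,g)$ such that $\tilde h\iota=\iota h$, $g(K)=K$, and
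\begin{equation}\label{equation-Sigma}
\ob(e,uh^{-1},r\tilde h^{-1})=(g\otimes1)\ob(e,u,r)\quad\text{for all }(e,u,r).
\end{equation}
Here $\Aut$ means automorphisms of $\bC$-algebras. This is a subgroup, and it is Zariski closed by the previous paragraph. So $\Sigma$ is a linear algebraic group.

\smallskip
\emph{Step 2: lifting elements of $\Gamma$.}
Let $(h,g)$ be a symmetry inducing an element of $\Gamma$, with bijections $\mu$. By versality, $\mu\xi\in M(R,\iota h^{-1})$ equals $k_*\xi$ for some $k\colon R\to R$ with $k\iota=\iota h^{-1}$. On the relative tangent space $\Hom_P(R,\bC[\epsilon])=M(\bC[\epsilon])$, the map $k$ induces the bijection $\mu$. Since its image also contains $\iota(P)$, the map $k$ is surjective, hence bijective. Naturality of $\mu$ gives $(rk)_*\xi=\mu(r_*\xi)$ for every $r$, and therefore $(h,k^{-1},g)\in\Sigma$. Thus the image of $\Sigma$ in $\GL(W)\times\GL(\Ob)$ contains that of $\Gamma$.

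It follows that $K$ and $\Sym^dW$, for $d\geq1$, have no common composition factor as representations of $\Sigma$, since one would be a common nonzero subquotient for $\Gamma$. By \cite{mostow}, $\Sigma$ is the semidirect product of its unipotent radical and a reductive, possibly disconnected, subgroup $L$. The unipotent radical acts trivially on irreducible representations, so $K$ and $\Sym^dW$ have no common irreducible constituent for $L$. As $\fm_P^d/\fm_P^{d+1}$ is a quotient of $\Sym^dW^\vee$, we obtain
\begin{equation}\label{equation-nonresonance}
(K\otimes V)^L=0\quad\text{for every $L$-subquotient $V$ of $\fm_P$}.
\end{equation}
Choose an $L$-stable decomposition $\Ob=K\oplus K'$.

\smallskip
\emph{Step 3: a maximal equivariant deformation.}
Consider the $L$-stable ideals $J\subset\fm_P$ for which there exists an $L$-equivariant $P$-algebra map $s\colon R\to P/J$. The ideal $\fm_P$ is one of them. Choose a minimal one $J$, together with $s$, and let
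\[
o\in\Ob\otimes J/\fm_PJ
\]
be the obstruction to lifting $s_*\xi$ along $e\colon P/\fm_PJ\to P/J$. Let $u\colon P\to P/\fm_PJ$ be the quotient map. For $(h,\tilde h,g)\in L$, the map $h$ induces an automorphism of $e$, so functoriality and \eqref{equation-Sigma} give
\[
(1\otimes h)o=\ob(e,uh,s\tilde h)=(g^{-1}\otimes1)o.
\]
Thus $o$ is $L$-invariant. By \eqref{equation-nonresonance} it lies in $K'\otimes J/\fm_PJ$.

We claim that $o$, viewed as a map $\Ob^\vee\to J/\fm_PJ$, is surjective. Its image is $J'/\fm_PJ$ for an $L$-stable ideal $J'\subset J$. The obstruction to lifting $s_*\xi$ to $P/J'$ is zero, so by versality $s$ lifts to a $P$-algebra map $R\to P/J'$. The lifts form a torsor under the $P$-linear derivations $R\to J/J'$. They are therefore a nonempty $L$-stable affine subspace of the representation of $L$ on linear maps $R\to P/J'$. Since $L$ is reductive, this subspace contains a fixed point. Minimality gives $J'=J$, as claimed.

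\smallskip
\emph{Step 4: specialization to $\Lambda$.}
Let $I=\lambda(J)\Lambda$. Then $\lambda$ induces a morphism from $e$ to the small extension $\Lambda/\fm_\Lambda I\to\Lambda/I$, which is surjective on kernels. The image $o'$ of $o$ is the obstruction to lifting $\lambda_*s_*\xi$. It lies in $K'\otimes I/\fm_\Lambda I$ by Step~3 and in $K\otimes I/\fm_\Lambda I$ by hypothesis, so $o'=0$. But $o'\colon\Ob^\vee\to I/\fm_\Lambda I$ is surjective by Step~3. Hence $I=0$ by Nakayama's lemma, and $\lambda_*s_*\xi\in M(\Lambda)$.
\end{proof}

\section{Deformations of objects}\label{section-objects}

This section proves the following criterion, which involves no Hodge theory.

\begin{proposition}\label{proposition-objects}
Let $S$ be a scheme of finite type, $\cC$ a smooth proper $S$-linear category, $0\in S(\bC)$, and $E_0\in\cC_0$. Assume that for every small extension $A'\to A$ over $(S,0)$ with kernel $I$, the obstruction to lifting any deformation of $E_0$ from $A$ to $A'$ lies in $K(E_0)\otimes I$. If some group $\Gamma$ of symmetries of $E_0$ satisfies condition~\ref{cond-a} or~\ref{cond-b} of Theorem~\ref{theorem-categories}, then $E_0$ extends over an \'etale neighborhood of $0$.
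\end{proposition}

We may assume that $S$ is affine. By \cite[Theorem~3.6]{TV}, the derived stack $\cM$ of all objects of $\cC$ is locally geometric and locally of finite presentation over $S$. Its relative tangent complex at $E_0$ is $\rR\Hom(E_0,E_0)[1]$. No condition on negative Ext groups is needed for this.

\subsection{Deformations of the pair}
Under condition~\ref{cond-a}, a symmetry may carry the given deformation of $\cC_0$ to a different one. We therefore consider all deformations of $\cC_0$.

Recall from \cite{lurie} that a \emph{formal moduli problem} is a functor $F$ from connective artinian commutative dg $\bC$-algebras to spaces such that $F(\bC)$ is contractible and
\begin{equation}\label{equation-pullback}
F(A_1\times_{A_3}A_2)\to F(A_1)\times_{F(A_3)}F(A_2)
\end{equation}
is an equivalence whenever $A_1\to A_3$ is surjective on $\pi_0$. The functor is \emph{$2$-proximate} if \eqref{equation-pullback} is only required to have discrete homotopy fibers. Every $F$ has a universal map $F\to\widehat F$ to a formal moduli problem. We need two facts:
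\begin{itemize}
\item If $F$ is $2$-proximate, then $\Omega^2F\to\Omega^2\widehat F$ is an equivalence \cite[Theorem~5.1.9]{lurie}; see also \cite[\S2.2]{BKP}.
\item A map of formal moduli problems is an equivalence if it is one on the algebras $\bC\oplus\bC[m]$ \cite[Proposition~1.2.10]{lurie}. Since formal moduli problems satisfy $F(\bC\oplus\bC[m])=\Omega^2F(\bC\oplus\bC[m+2])$, it suffices that the map become an equivalence after applying $\Omega^2$.
\end{itemize}

Let $\Cat(A)$ be the space of $A$-linear categories $\cB$ with an equivalence $\rho\colon\cB\otimes_A\bC\to\cC_0$. Let $\Pair(A)$ be the space of such $(\cB,\rho)$ together with an object $E\in\cB$ and an isomorphism $\varepsilon\colon\rho(E\otimes_A\bC)\to E_0$. A symmetry $(\Phi,\phi)$ of $E_0$ gives an automorphism of the forgetful map $\Pair\to\Cat$, by replacing $(\rho,\varepsilon)$ with $(\Phi\rho,\phi\circ\Phi(\varepsilon))$. Hence it gives an automorphism of $\widehat\Pair\to\widehat\Cat$.

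\begin{lemma}\label{lemma-completion}
In this situation:
\begin{enumerate}
\item\label{completion-tangent} $\pi_0\widehat\Cat(\bC[\epsilon])\cong\HH^2(\cC_0)$, compatibly with symmetries.
\item\label{completion-fiber} Let $\Lambda\in\Art$ be a quotient of $\cO_{S,0}$, and let $\Spf\Lambda\to\Cat$ classify $\cC_\Lambda$, where $\Spf\Lambda$ is the functor corepresented by $\Lambda$. Then the map
\[
\Pair\times_{\Cat}\Spf\Lambda\to\widehat\Pair\times_{\widehat\Cat}\Spf\Lambda
\]
is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=A_1\times_{A_3}A_2$. For an $A$-linear category $\cB$, the functor $\cB\to\cB_{A_1}\times_{\cB_{A_3}}\cB_{A_2}$ is fully faithful, because mapping complexes commute with base change. Applying this to functors with target $\cB$ shows that for $F=\Cat$, the map \eqref{equation-pullback} induces inclusions of components on path spaces. So $\Cat$ is $2$-proximate. Applying it to objects of $\cB$ then shows that $\Pair$ is $2$-proximate.

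The space $\Omega^2\Cat(A)$ consists of the automorphisms of the identity functor of $\cC_0\otimes A$ with a trivialization over $\bC$. Therefore
\[
\pi_0\widehat\Cat(\bC[\epsilon])=\pi_0\Omega^2\Cat(\bC\oplus\bC[2])=\HH^2(\cC_0),
\]
and symmetries act by conjugation. This proves \eqref{completion-tangent}.

The source of the map in \eqref{completion-fiber} is the formal completion of $\cM\times_S\Spec\Lambda$ at $E_0$, so it is a formal moduli problem. So is the target. The map becomes an equivalence after applying $\Omega^2$, and hence is an equivalence.
\end{proof}

Taking $\Lambda=\bC$, we see that the fiber $Z$ of $\widehat\Pair\to\widehat\Cat$ is the functor of deformations of $E_0$ in the fixed category $\cC_0$. In particular, for a finite-dimensional vector space $I$ we have
\[
\pi_0Z(\bC\oplus I)=\Ext^1(E_0,E_0)\otimes I,\qquad\pi_0Z(\bC\oplus I[1])=\Ext^2(E_0,E_0)\otimes I,
\]
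with the natural actions of symmetries.

\begin{construction}\label{construction-M}
Let $P\in\Art$ and $\eta\in\widehat\Cat(P)$. For $(A,u)\in\Art_P$, let $M_\eta(A,u)$ be the set of components of the homotopy fiber of $\widehat\Pair(A)\to\widehat\Cat(A)$ over $u_*\eta$. These fibers take pullbacks along surjections to homotopy pullbacks, so $M_\eta$ satisfies Schlessinger's conditions (H1) and (H2). Its tangent space $\Ext^1(E_0,E_0)$ is finite-dimensional, so it has a hull \cite[Theorem~2.11]{schlessinger}.

A small extension $A'\to A$ with kernel $I$ has a functorial presentation
\[
A'\simeq A\times_{\bC\oplus I[1]}\bC,
\]
obtained by replacing $A$ with the dg algebra $[I\to A']$. Given $u\colon P\to A'$, the image of $u_*\eta$ in $\widehat\Cat(\bC\oplus I[1])$ is trivialized, since $A'\to\bC\oplus I[1]$ factors through $\bC$. An element $x\in M_\eta(A)$ thus has an image
\[
\ob(x)\in\pi_0Z(\bC\oplus I[1])=\Ext^2(E_0,E_0)\otimes I,
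\]
which vanishes exactly when $x$ lifts to $A'$. This makes $M_\eta$ a deformation problem over $P$ with $\Ob=\Ext^2(E_0,E_0)$.

The construction is natural for automorphisms of $\widehat\Pair\to\widehat\Cat$ and for equivalences of points $\eta$. So if $\gamma$ is a symmetry of $E_0$ and $\gamma\eta\simeq(h^{-1})_*\eta$ for some $h\in\Aut(P)$, then $h$ and the action of $\gamma$ on $\Ext^2(E_0,E_0)$ form a symmetry of $M_\eta$.
\end{construction}

\subsection{Existence of deformations}

\begin{proof}[Proof of Proposition~\ref{proposition-objects}]
Fix $N\geq1$ and put $\Lambda=\cO_{S,0}/\fm^{N+1}$. We first show that $E_0$ deforms over $\Lambda$. To do so, we choose $P\in\Art$, $\eta\in\widehat\Cat(P)$, and $\lambda\colon P\to\Lambda$ such that $\lambda_*\eta$ is equivalent to the point defined by $\cC_\Lambda$.

Under condition~\ref{cond-a}, we use the restriction of $\pi_0\widehat\Cat$ to $\Art$. It satisfies (H1) and (H2), and its tangent space $\HH^2(\cC_0)$ is finite-dimensional, so it has a hull. Let $(P,\eta)$ be the reduction of the hull modulo the $(N+1)$st power of the maximal ideal. Versality provides $\lambda$. It also provides, for each $\gamma\in\Gamma$, an endomorphism $k$ of $P$ with $k_*\eta\simeq\gamma\eta$. This endomorphism induces the action of $\gamma$ on $W=\HH^2(\cC_0)$, so it is an automorphism, and we set $h=k^{-1}$.

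Under condition~\ref{cond-b}, take $P=\Lambda$ and $\lambda=\id$, and let $\eta$ be given by $\cC_\Lambda$. For $\gamma=(\Phi,\phi)\in\Gamma$, an extension of $\Phi$ to a $\Lambda$-linear autoequivalence of $\cC_\Lambda$ gives an equivalence $\gamma\eta\simeq\eta$. We set $h=\id$ and let $\Gamma$ act trivially on $W$.

In both cases $M_\eta$, $\Gamma$, and $K=K(E_0)$ are as in Proposition~\ref{proposition-abstract}. By Lemma~\ref{lemma-completion}\eqref{completion-fiber}, the restriction of $M_\eta$ to $\Lambda$-algebras is the functor of deformations of $E_0$ in $\cC$, with its usual obstruction theory. Its obstructions lie in $K$ by assumption. Hence $E_0$ deforms over $\Lambda$.

It remains to algebraize. Choose a smooth map to $\cM$ from an affine derived scheme with a $\bC$-point $y$ over $E_0$. Its classical truncation $Y$ is of finite type over $S$. Let $J_N$ be the finite type $\bC$-scheme of sections of $Y$ over $\Spec(\cO_{S,0}/\fm^{N+1})$ passing through $y$. By smoothness, the deformations just constructed lift to $Y$, so every $J_N$ is nonempty.

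As $\bC$ is uncountable, a decreasing sequence of nonempty constructible sets has a common $\bC$-point. Hence the sets
\[
\bigcap_{N'\geq N}\operatorname{im}\bigl(J_{N'}(\bC)\to J_N(\bC)\bigr)
\]
are nonempty and the transition maps between them are surjective. This gives a section of $Y$ through $y$ over $\widehat\cO_{S,0}$. By Artin approximation \cite[Theorem~1.10]{artin} there is a section through $y$ over an \'etale neighborhood $U$ of $0$. Its image in $\cM(U)$ is the required object.
\end{proof}

\section{Semiregularity theorems}\label{section-theorems}

We pass from an \'etale neighborhood to the whole base using the following observation.

\begin{remark}\label{remark-curve}
Let $S$ be a variety, $U\to S$ an \'etale map with $U\neq\varnothing$, and $s\in S(\bC)$. Then there are a smooth connected curve $T$, a map $T\to S$ taking some point $t$ to $s$, and a dense open $T^\circ\subset T$ on which this map lifts to $U$. This is clear if $S$ is a point. Otherwise, take an irreducible curve through $s$ which meets the image of $U$, and normalize it in the function field of a component of its preimage in $U$.
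\end{remark}

\subsection{Noncommutative varieties}

\begin{proof}[Proof of Theorem~\ref{theorem-categories}]
Realize $\cC$ as a semiorthogonal component of $\Dperf(X)$, with $X\to S$ smooth and proper. The section $v$ shows that $\ch(E_0)$ remains Hodge along $S$. By Proposition~\ref{proposition-pridham} and Remark~\ref{remark-kernel}, all obstructions lie in $K(E_0)$. So Proposition~\ref{proposition-objects} gives an extension $E\in\cC_U$ of $E_0$. We may take $U$ connected, and then $E$ has class $v_U$.

Given $s$, choose $T^\circ\subset T$ and $t$ as in Remark~\ref{remark-curve}. Since $X_T$ is smooth, $E_{T^\circ}$ extends to a perfect complex on $X_T$. Its projection to $\cC_T$ is again an extension of $E_{T^\circ}$. The class of this projection agrees with $v$ over $T^\circ$, hence over $T$, so its fiber at $t$ is an object of $\cC_s$ of class $v_s$.
\end{proof}

\subsection{Twisted derived categories}

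\begin{proof}[Proof of Theorem~\ref{theorem-varieties}]
We first reduce case~\ref{case-general} to algebraic $B_0$. Let $\theta$ be the derivation of $\rH^*(X_0,\bC)$ which acts by $p-q$ on $\rH^{p,q}$. As $w_0$ and $\ch(E_0)$ are Hodge,
\[
0=\theta(w_0)=\exp(B_0)\cdot\theta(B_0\cdot\ch(E_0)).
\]
So $B_0\cdot\ch(E_0)$ is a Hodge class in the image of the morphism of polarizable Hodge structures $b\mapsto b\cdot\ch(E_0)$ defined on $\rH^2(X_0,\bQ(1))$. It therefore equals $B_0'\cdot\ch(E_0)$ for a Hodge class $B_0'$, which is algebraic by the Lefschetz theorem. Then $w_0=\exp(B_0')\cdot\ch(E_0)$, and we replace $B_0$ with $B_0'$.

In both cases we may now write $B_0=c_1(L)/n$ for a line bundle $L$ on $X_0$. Let $\cX_0$ be the $\mu_n$-gerbe of $n$th roots of $L$, and $\cL$ the tautological root. By proper base change for $\rH^2_{\text{\'et}}(-,\mu_n)$, the gerbe $\cX_0$ extends to a $\mu_n$-gerbe $\cX\to X_{S'}$ for an affine \'etale neighborhood $S'$ of $0$. Let $\alpha$ be its Brauer class, and $\cC=\Dperf(X_{S'},\alpha)$ the category of perfect complexes of weight one on $\cX$. This category is smooth and proper over $S'$ by \cite{toen}.

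We identify $\Dperf(X_0)$ with $\cC_0$ by tensoring with $\cL$. Since $\ch(E_0\otimes\cL)=w_0$, Proposition~\ref{proposition-pridham} and Remark~\ref{remark-kernel} show that all obstructions to deforming $E_0$ in $\cC$ lie in $K(E_0)$. Put $\Gamma=G(E_0)$. By hypothesis, $K(E_0)$ has no trivial composition factor.

In case~\ref{case-general}, Lemma~\ref{lemma-unipotent} shows that all composition factors of $\Sym^d\HH^2(\cC_0)$ are trivial, so condition~\ref{cond-a} holds.

In case~\ref{case-CY} we verify condition~\ref{cond-b}. Let $\Phi\in G$ have kernel $\cP$. As an autoequivalence of $\cC_0$ it has kernel $\cP\otimes(\cL^{-1}\boxtimes\cL)$. We view this as a complex of weight one on the special fiber of the $\mu_n$-gerbe $p_2^*\cX-p_1^*\cX$ over $X_{S'}\times_{S'}X_{S'}$. Its Chern character is the Hodge class
\[
\exp(p_2^*B_0-p_1^*B_0)\cdot\ch(\cP).
\]
Up to the invertible, monodromy invariant factor $\sqrt{\mathrm{td}}$, this is the correspondence which defines $\exp(B_0)\circ\Phi^{\rH}\circ\exp(-B_0)$. So it is monodromy invariant, and remains Hodge. By Lemma~\ref{lemma-kernel}, Proposition~\ref{proposition-pridham}, and Remark~\ref{remark-kernel}, the kernel deforms over every infinitesimal neighborhood of $0$. The resulting functor has a right adjoint given by a perfect kernel, compatibly with base change. The cones of the unit and counit vanish on the closed fiber, and hence vanish. Thus the functor is an autoequivalence extending $\Phi$.

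In either case Proposition~\ref{proposition-objects} gives $E\in\Dperf(X_U,\alpha)$ extending $E_0$, which proves \eqref{conclusion-deform}.

For \eqref{conclusion-algebraic}, take $U$ connected, so that the fiberwise Chern character of $E$ is the section $w$ extending $w_0$. Given $s\in S(\bC)$, choose $T^\circ\subset T$ and $t$ as in Remark~\ref{remark-curve}. There is a smooth quasi-projective variety $Y$ with a map to $\cX_{T^\circ}$ such that $q\colon Y\to X_{T^\circ}$ is proper, surjective, and generically finite: take a finite cover of the gerbe by a scheme, and apply Chow's lemma and resolution of singularities. By the projection formula,
\[
\ch(E_{T^\circ})=\frac1{\deg q}\,q_*\ch(E|_Y)
\]
is the class of a cycle with rational coefficients on $X_{T^\circ}$. The closure of this cycle in the smooth variety $X_T$ has fiberwise class $w$ over $T^\circ$, hence over $T$. Restricting it to $X_t$ shows that $w_s$ is algebraic.
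\end{proof}

\section{Limits of equivariant semiregularity}\label{section-limits}

\subsection{Ruled varieties}
The variational Hodge conjecture asserts that for a smooth projective family $g\colon Y\to S$ of complex varieties, a global section of $\rR^{2p}g_*\bQ(p)$ which is algebraic at one point is algebraic at all points. The next construction encodes an arbitrary vector bundle in an equivariantly semiregular sheaf.

\begin{construction}\label{construction-ruled}
Let $Y\to T$ be a smooth projective family over a smooth connected curve. Let $\tau$ be a local parameter at $0\in T$, and assume that the family is trivial over $\bC[\tau]/\tau^2$. Let
\[
0\to F'\to\cO_{Y_0}^{\oplus N}\to F\to0
\]
be an exact sequence of nonzero vector bundles on $Y_0$. The elementary modification $V=\ker(\cO_Y^{\oplus N}\to F)$ is a vector bundle on $Y$. Near $Y_0$, the subsheaf $\tau V$ contains $\tau^2\cO_Y^{\oplus N}$. Modulo the latter, the trivialization identifies $V$ with $F'\oplus\tau\cO_{Y_0}^{\oplus N}$ and $\tau V$ with $\tau F'$. Hence
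\[
V|_{Y_0}\cong F'\oplus F.
\]
Let $X=\bP(V)\to Y$ be the bundle of lines in $V$, a smooth projective family over $T$. Scaling $F'$ gives a subgroup $\mathbf{G}_m\subset\Aut^0(X_0)$, and we let $G=\mu_3\subset\mathbf{G}_m$. Finally, let $Z=\bP(F)\subset X_0$ and $E_0=\cO_Z$.
\end{construction}

\begin{lemma}\label{lemma-ruled}
The sheaf $E_0$ is $G$-semiregular. If $\ch(F)$ remains Hodge along $T$, then so does $\ch(E_0)$. If in addition $\ch(E_0)$ remains algebraic, then so does $\ch(F)$.
\end{lemma}

\begin{proof}
Let $r<N$ be the rank of $F'$, and let $\zeta=c_1(\cO_X(1))$. The subvariety $Z$ is the zero locus of a regular section of $F'\otimes\cO_{X_0}(1)$. By the Koszul resolution, $\ch(E_0)$ is a polynomial in $\zeta$ and the Chern classes of $F'$, with lowest term
\begin{equation}\label{equation-Z}
[Z]=\zeta^r+c_1(F')\zeta^{r-1}+\dots+c_r(F').
\end{equation}
The class $\zeta$ is defined on all of $X$, and $\ch(F')=N-\ch(F)$. This proves the second claim. If the transport of $[Z]$ to $X_t$ is algebraic, then so are the transports of all $c_i(F')$ to $Y_t$, by \eqref{equation-Z} and the projective bundle formula. This proves the third.

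For the first, consider the equivariant spectral sequence
\[
\rH^p(Z,\textstyle\bigwedge^qN_{Z/X_0})\Longrightarrow\Ext^{p+q}(E_0,E_0).
\]
The group $G$ fixes $Z$ pointwise and acts on $N_{Z/X_0}$ by a character of order $3$. So the rows $q=1,2$ have no invariants, and $\Ext^2(E_0,E_0)^G$ is the image of $\rH^2(\cO_Z)$. Pullback gives isomorphisms $\rH^2(\cO_{Y_0})\cong\rH^2(\cO_{X_0})\cong\rH^2(\cO_Z)$. Hence every invariant class has the form $a\cdot\id_{E_0}$ with $a\in\rH^2(\cO_{Y_0})$. Up to a nonzero scalar, $\sigma_r(a\cdot\id_{E_0})=a\cdot[Z]$. By \eqref{equation-Z} and the projective bundle formula, this vanishes only if $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-limits}\eqref{limits-VHC}]
The statement is a special case of the conjecture. Conversely, assume the statement. Let $Y\to S$ be a smooth projective family, and let $\nu_0$ be an algebraic class on $Y_0$ which remains Hodge. We show that its transport to a given point $s$ is algebraic.

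Choose a smooth connected curve $T\to S$ with points mapping to $0$ and $s$. After replacing $T$ with a finite cover ramified at the first point, the family is trivial to first order there. Fix a relatively ample line bundle $\cO(1)$.

A nonzero multiple of $\nu_0$ has the form $\ch(F_1)-\ch(F_2)$ for vector bundles $F_1,F_2$ on $Y_0$. Choose a surjection $\cO(-k)^{\oplus m}\to F_2$ with nonzero kernel $F_3$, and put $F=F_1\oplus F_3$. Then this multiple of $\nu_0$ is $\ch(F)-m\ch(\cO(-k))$. So $\ch(F)$ remains Hodge, and it suffices to show that it remains algebraic. Twisting by $\cO(1)$ affects neither property, so we may assume that $F$ is a quotient of $\cO_{Y_0}^{\oplus N}$ with $N>\operatorname{rk}F$. Now apply the statement to the sheaf of Construction~\ref{construction-ruled}, and use Lemma~\ref{lemma-ruled}.
\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{theorem-limits}\eqref{limits-examples}]
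\emph{A ruled surface.} Apply Construction~\ref{construction-ruled} to $Y=\bP^1\times\mathbf{A}^1$ with $F=\cO(1)$ and $F'=\cO(-1)$. Then $X_0$ is the Hirzebruch surface $\mathbf{F}_2$, the curve $Z$ is its $(-2)$-curve, and the other fibers are $\bP^1\times\bP^1$. By Lemma~\ref{lemma-ruled}, $\cO_Z$ is $G$-semiregular and its Chern character remains Hodge.

\'Etale locally near $X_0$, any twisted deformation of $\cO_Z$ is the cone of a map $\cO\to\cO$ lifting an equation of $Z$. After shrinking the base, its support is therefore a relative effective Cartier divisor extending $Z$. This is impossible, because effective divisors on $\bP^1\times\bP^1$ have nonnegative self-intersection.

\smallskip
\emph{An abelian surface.} Let $(C_s)_{s\in S}$ be a family of elliptic curves over a smooth curve, with nonzero Kodaira--Spencer class at $0$. Let $Y\to S$ be the family with fibers $C_0\times C_s$, and $\kappa$ its Kodaira--Spencer class at $0$. Let $\cP$ be the Poincar\'e bundle on $Y_0=C_0\times C_0$, and $\ell=c_1(\cP)$. In flat coordinates $z_1,z_2$, the class $\ell$ is a nonzero multiple of $dz_1\wedge d\bar z_2+dz_2\wedge d\bar z_1$, and $\kappa$ is a nonzero multiple of $d\bar z_2\otimes\partial/\partial z_2$. So their contraction in $\rH^2(\cO_{Y_0})$ is nonzero. The first-order obstruction of a vector bundle is the contraction of $\kappa$ with its Atiyah class, and this respects direct sums. Consequently:
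\begin{itemize}
\item[$(*)$] A vector bundle on $Y_0$ with a line bundle summand of class $2\ell$ does not deform to first order along $S$.
\end{itemize}

Let $E_0=\cP\oplus\cP^{-1}$, and let $G$ be generated by the exchange of the factors of $Y_0$, which preserves $\cP$. The class $\ch(E_0)=2+\ell^2$ lies in degrees $0$ and $4$, so it remains Hodge. As $\ell^2=-2$, the bundles $\cP^{\pm2}$ have cohomology only in degree $1$. Thus $\Ext^2(E_0,E_0)=\rH^2(\cO_{Y_0})^{\oplus2}$, on which the exchange acts by $-1$, and $E_0$ is $G$-semiregular. A twisted deformation of $E_0$ would give an untwisted deformation of $\mathcal{E}nd(E_0)$, contradicting $(*)$.

\smallskip
\emph{A bielliptic surface.} Keep this notation, and let $a\in C_0$ be a point of order $2$. The involution $i(x,y)=(x+a,-y)$ acts freely on $Y$. Let $\pi\colon Y\to X$ be the quotient, so that $X\to S$ is a family of bielliptic surfaces. Write $\pi_*\cO_Y=\cO_X\oplus L$. The line bundle $L$ has order $2$ and is pulled back from a torsion line bundle on $C_0/\langle a\rangle$, so it generates a subgroup $G\subset\Pic^0(X_0)$.

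This group acts on $\Dperf(X)$ with invariant category $\Dperf(Y)$ and forgetful functor $\pi_*$. Line bundles are semiregular, so $E_0=\pi_*\cP$ is weakly $G$-semiregular. Since $i^*\ell=-\ell$, we have $\pi_*\ell=0$. Hence $\ch(E_0)$ lies in degrees $0$ and $4$, and remains Hodge. But $\pi^*\mathcal{E}nd(E_0)$ has the summand $\cP\otimes i^*\cP^{-1}$, of class $2\ell$. By $(*)$, $E_0$ has no twisted deformation over an \'etale neighborhood of $0$.
\end{proof}

\end{document}
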